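\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}{p^{\star}}

\begin{document}

\title[The critical quasi-linear Schr\"odinger-Hartree equation]{A short proof of radial symmetry and sharp asymptotics for the $D^{1,p}$-critical quasi-linear Schr\"odinger-Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Li and Liu proved that every nontrivial nonnegative solution $u\in D^{1,p}(\R^N)$ of
\[
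-\Delta_p u=\left(|x|^{-2p}\ast u^{p}\right)u^{p-1}\quad\text{in }\R^N,\qquad 1<p<\tfrac N2,
\]
is radially symmetric and strictly decreasing about a point. They first established sharp decay estimates for $u$ and $|\nabla u|$ and then moved planes. We give a short, self-contained proof that runs in the opposite order. Symmetry is obtained by testing the equation with a continuous Steiner symmetrization of $u$, and only an integrability property of the right-hand side is needed for this. Positivity, strict monotonicity, $C^{1,\alpha}$ regularity and the sharp asymptotics then follow from one integration of the radial equation. The proof uses no comparison principle, no gradient regularity theory and no information on the critical set, and it is the same for all $p$. It also covers the more general critical nonlocal equations treated by Dai, Li and Liu.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} $p$-Laplacian; Hartree nonlinearity; Radial symmetry; Sharp asymptotics; Continuous Steiner symmetrization.}

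\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\geq3$ and $1<p<\frac N2$. The subject of this paper is the quasi-linear static Schr\"odinger-Hartree equation
\begin{equation}\label{H}
-\Delta_p u=\left(|x|^{-2p}\ast u^{p}\right)u^{p-1}\quad\text{in }\R^N,\qquad u\in D^{1,p}(\R^N),\quad u\geq0.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $\ps:=\frac{Np}{N-p}$, and
\[
D^{1,p}(\R^N):=\{u\in L^{\ps}(\R^N):\nabla u\in L^p(\R^N)\}.
\]
Translations, rotations and the dilations $u\mapsto\lambda^{\frac{N-p}{p}}u(\lambda\,\cdot)$ preserve both the equation and $\|\nabla u\|_{L^p}$. After multiplication by a constant, every nonnegative extremal of the inequality
\[
\iint_{\R^N\times\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^{2p}}\dd x\dd y\leq C\|\nabla u\|_{L^p}^{2p}
\]
solves \eqref{H}. Such extremals exist by the work of Lions \cite{Lions}.

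For $p=2$, the positive solutions were classified by Liu \cite{Liu}. For $p\neq2$ there is no Kelvin transform, and comparison between two solutions is delicate where their gradients vanish. In the case of the local equation $-\Delta_pu=u^{\ps-1}$, these obstacles to the method of moving planes were overcome by Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Vetois} and Sciunzi \cite{Sciunzi}. The nonlocal equation \eqref{H} was treated by Dai, Li and Liu \cite{DLL}. Our aim is to give a simpler proof of their results on it.

\subsection{Main results}

\begin{defn}\label{weak}
A nonnegative function $u\in D^{1,p}(\R^N)$ is a \emph{weak solution} of \eqref{H} if, with $f$ denoting the right-hand side of the equation,
\begin{equation}\label{weakform}
\int_{\R^N}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dd x=\int_{\R^N}f\varphi\dd x\qquad\text{for all }\varphi\in C_0^\infty(\R^N).
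\end{equation}
\end{defn}

The two theorems below are due to Dai, Li and Liu \cite{DLL}. The endpoint value of $\alpha$ and the limits \eqref{limits} are small refinements that come with our proof.

\begin{thm}[Sharp asymptotic estimates]\label{thmA}
Let $1<p<\frac N2$ and let $u$ be a weak solution of \eqref{H}. Then $u\in C^{1,\alpha}(\R^N)\cap L^\infty(\R^N)$ for every $0<\alpha\leq\min\{1,\frac1{p-1}\}$. If $u\not\equiv0$, there are $c_0,C_0,R_0>0$ such that
\begin{align}
\frac{c_0}{1+|x|^{\frac{N-p}{p-1}}}&\leq u(x)\leq\frac{C_0}{1+|x|^{\frac{N-p}{p-1}}}&&\text{for }x\in\R^N,\label{bound1}\\
\frac{c_0}{|x|^{\frac{N-1}{p-1}}}&\leq|\nabla u(x)|\leq\frac{C_0}{|x|^{\frac{N-1}{p-1}}}&&\text{for }|x|\geq R_0.\label{bound2}
\end{align}
More precisely, $\Lambda:=\big(|\mathbb S^{N-1}|^{-1}\int_{\R^N}f\dd x\big)^{\frac1{p-1}}$ is finite and positive, and
\begin{equation}\label{limits}
\lim_{|x|\to\infty}|x|^{\frac{N-p}{p-1}}u(x)=\frac{p-1}{N-p}\,\Lambda,\qquad
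\lim_{|x|\to\infty}|x|^{\frac{N-1}{p-1}}|\nabla u(x)|=\Lambda.
\end{equation}
\end{thm}

\begin{thm}[Radial symmetry and strict monotonicity]\label{thmB}
Let $1<p<\frac N2$ and let $u\not\equiv0$ be a weak solution of \eqref{H}. Then $u>0$, and there is $x_0\in\R^N$ such that
\[
u(x)=\lambda^{\frac{N-p}{p}}U(\lambda|x-x_0|),\qquad\lambda=u(x_0)^{\frac p{N-p}},
\]
where $U$ is the profile of a positive radial solution with $U(0)=1$, $U'(0)=0$ and $U'(r)<0$ for all $r>0$.
\end{thm}

In \cite{DLL}, Theorem \ref{thmA} is proved first. It is deduced from a theorem on equations $-\Delta_pu=Vu^{p-1}$ with general potentials, which relies on Moser iteration, an exterior estimate of Xiang \cite{Xiang}, $C^{1,\alpha}$ theory and a blow-down argument. Planes are then moved, separately for $p<2$ and $p>2$, with the help of strong comparison principles, weighted Hardy and Poincar\'e inequalities, and the analysis of the critical set in \cite{DS}. Cao, Dai and Li \cite{CDL} extended this scheme to equations with a Hardy potential. Recently Le \cite{Le} treated kernels $|x|^{-\sigma}$ with $2p<\sigma<N$. He showed that the nonlocal term can replace the strong comparison principle at the limiting plane, and he read off strict monotonicity from the radial equation. His moving plane argument still rests on sharp asymptotics and, for $p>2$, on the integrability of negative powers of $|\nabla u|$.

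We prove symmetry first, and none of these tools is needed. Cut each superlevel set of $u$ into segments parallel to a fixed direction, and slide the segments towards a hyperplane. This produces functions $u^t$ with $\|\nabla u^t\|_{L^p}\leq\|\nabla u\|_{L^p}$, so the equation gives
\[
\int_{\R^N}f\,(u^t-u)\dd x\leq0.
\]
On the other hand, the derivative of this integral at $t=0$ is a double integral, over pairs of segments, of a nonnegative quantity that vanishes only when the two midpoints are aligned. Hence all midpoints lie on one hyperplane, and $u$ is symmetric about it.

The ingredients have a history. Sliding intervals goes back to Rogers \cite{Rogers} and to Brascamp, Lieb and Luttinger \cite{BLL}. Brock \cite{Brock95,Brock00} developed it into continuous Steiner symmetrization, proved the corresponding P\'olya--Szeg\H{o} inequality, and used it to obtain local symmetry of solutions of quasi-linear equations. The closest predecessor of our argument is the work of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} on steady states of aggregation-diffusion equations. They showed that an interaction energy changes at first order under this symmetrization unless the density is already symmetric. See also Delgadino and Vaughan \cite{DV} for fractional seminorms, and Yang \cite{Yang} for singular solutions of the local critical $p$-Laplace equation.

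What we add is the application to \eqref{H}, in a form that needs no pointwise estimates. We differentiate only the linear functional $v\mapsto\int fv$, and we move a segment with midpoint $m$ at velocity $-\tanh m$, instead of $-m$ as in \cite{Brock00} or $-\operatorname{sign}m$ as in \cite{CHVY}. Since this velocity is bounded, no decay of $u$ is required. Since it is strictly monotone, the equality case is immediate. All the properties of the symmetrization that we use are proved below.

\begin{rem}
The auxiliary theorem of \cite{DLL} on general, possibly nonradial, potentials $V$ is neither used nor reproved here. As in \cite{DLL}, we make no claim about the uniqueness of $U$.
\end{rem}

\subsection{Extension to more general critical nonlocal equations}
Suppose that
\begin{equation}\label{range}
N\geq2,\qquad1<p<N,\qquad0<\sigma<N,\qquad\sigma\leq2p,\qquad q:=\frac{p(2N-\sigma)}{2(N-p)}.
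\end{equation}
Then $p\leq q<\ps$. The equation
\begin{equation}\label{G}
-\Delta_pu=\left(|x|^{-\sigma}\ast u^q\right)u^{q-1}\quad\text{in }\R^N,\qquad u\in D^{1,p}(\R^N),\quad u\geq0,
\end{equation}
has the same invariances as \eqref{H}, and it reduces to \eqref{H} when $\sigma=2p$. Weak solutions are defined as in Definition \ref{weak}. The following extension is also proved in \cite{DLL}.

\begin{thm}\label{thmC}
Under the assumptions \eqref{range}, all conclusions of Theorems \ref{thmA} and \ref{thmB} hold for weak solutions of \eqref{G}.
\end{thm}

The general case costs nothing extra, so we work with \eqref{G} throughout. Section \ref{sec2} recalls some classical facts and constructs the symmetrization. Section \ref{sec3} shows that the right-hand side lies in every $L^r$ with $1\leq r<\infty$. Radial symmetry is proved in Section \ref{sec4}, and the remaining assertions in Section \ref{sec5}.

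We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $r'$ for the conjugate of an exponent $r$, and $x=(x_1,z)\in\R\times\R^{N-1}$. Constants $C$ may depend on $u$ and on the exponents.

\section{Preliminaries}\label{sec2}

\subsection{Some classical facts}
Besides the Sobolev inequality $\|v\|_{\ps}\leq C\|\nabla v\|_p$ and basic properties of Sobolev functions, we use three textbook results. The first two are in \cite[Chapters V and I]{Stein}, and the third is in \cite[Chapter 3]{Leoni}.

\begin{itemize}
\item[(a)] \emph{Hardy--Littlewood--Sobolev inequality.} If $0<\sigma<N$, $1<a<b<\infty$ and $\frac1b=\frac1a+\frac\sigma N-1$, then $\||x|^{-\sigma}\ast g\|_b\leq C\|g\|_a$.
\item[(b)] \emph{Maximal theorem, applied on each line.} If $1<r<\infty$ and
\[
g^*(x_1,z):=\sup_{t>0}\frac1{2t}\int_{x_1-t}^{x_1+t}|g(y,z)|\dd y,
\]
then $\|g^*\|_r\leq C\|g\|_r$.
\item[(c)] \emph{Area formula on the line.} If $v:\R\to\R$ is locally absolutely continuous and $g\geq0$ is Borel, then $\int_\R g\,|v'|\dd y=\int_\R\sum_{c:\,v(c)=s}g(c)\dd s$.
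\end{itemize}

Let $\E$ be the family of finite, possibly empty, unions of bounded open intervals with pairwise disjoint closures. Given $0\leq u\in D^{1,p}(\R^N)$, choose a Borel representative that is locally absolutely continuous on almost every line parallel to the $x_1$-axis, and put
\[
E_{z,s}:=\{x_1\in\R:u(x_1,z)>s\},\qquad z\in\R^{N-1},\ s>0.
\]
For almost every $z$, the function $v=u(\cdot,z)$ satisfies $v\in L^{\ps}(\R)$ and $v'\in L^p(\R)$, so it tends to $0$ at $\pm\infty$. Apply (c) to the indicator of the compact set $\{v\geq s_0\}$, $s_0>0$, and to the indicator of the set where $v'$ vanishes or does not exist. It follows that, for almost every $s>0$, the set $\{v=s\}$ is finite and $v'\neq0$ on it. Hence, for almost every $(z,s)$,
\[
E_{z,s}\in\E\qquad\text{and}\qquad\partial E_{z,s}=\{x_1:u(x_1,z)=s\}.
\]
We discard the remaining $(z,s)$. By (c) again, every Borel function $g\geq0$ satisfies
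\begin{equation}\label{area}
\int_{\R^{N-1}}\int_0^\infty\sum_{c\in\partial E_{z,s}}g(c,z)\dd s\dd z=\int_{\R^N}g\,|\partial_1u|\dd x.
\end{equation}

\subsection{Continuous Steiner symmetrization}
An interval $I=(a_I,b_I)$ has midpoint $m_I$ and half-length $\rho_I$. The next lemma says that two intervals attract each other with equal and opposite forces.

\begin{lem}\label{force}
Let $k\in L^1_{loc}(\R)$ be even and nonincreasing on $(0,\infty)$. For bounded intervals $I,J$ set
\[
F_k(I,J):=\int_J\big[k(a_I-y)-k(b_I-y)\big]\dd y.
\]
Then $F_k(J,I)=-F_k(I,J)$ and
\[
(\tanh m_I-\tanh m_J)\,F_k(I,J)\geq0.
\]
The inequality is strict if $k$ is strictly decreasing on $(0,\infty)$ and $m_I\neq m_J$.
\end{lem}

\begin{proof}
Put $d=m_I-m_J$. Then
\[
F_k(I,J)=\int_{|\rho_I-\rho_J|}^{\rho_I+\rho_J}\big[k(d-h)-k(d+h)\big]\dd h,
\]
because, in terms of a primitive $K$ of $k$, both sides equal
\[
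K(d-\rho_I+\rho_J)+K(d+\rho_I-\rho_J)-K(d-\rho_I-\rho_J)-K(d+\rho_I+\rho_J).
\]
The integral is symmetric in $\rho_I,\rho_J$ and odd in $d$. Its sign follows from $|d-h|<d+h$ for $d,h>0$.
\end{proof}

For $E\in\E$ and $t\geq0$ we define $E^t\in\E$ as follows. Each component keeps its length, and its midpoint moves according to
\[
\dot m=-\tanh m.
\]
When components touch, they are merged into one open interval, which moves on by the same rule. Each merger lowers the number of components, so there are only finitely many mergers. For $\ell>0$ let $Q_\ell(E,G)$ be the area of $\{(a,b)\in E\times G:|a-b|<\ell\}$.

\begin{lem}\label{sets}
For $E,G\in\E$ and $t,\ell>0$:
\begin{itemize}
\item[(i)] $|E^t|=|E|$, and $E^t\triangle E\subset\partial E+[-t,t]$;
\item[(ii)] $Q_\ell(E^t,G^t)\geq Q_\ell(E,G)$;
\item[(iii)] $|E^t\setminus G^t|\leq|E\setminus G|$. In particular, $E\subset G$ implies $E^t\subset G^t$.
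\end{itemize}
\end{lem}

\begin{proof}
(i) Lengths are preserved. Endpoints move with speed at most $1$ and no new ones appear, so up to time $t$ no endpoint reaches a point at distance more than $t$ from $\partial E$.

(ii) The function $t\mapsto Q_\ell(E^t,G^t)$ is continuous. Between mergers its derivative is
\[
\sum_{I,J}(\tanh m_I-\tanh m_J)F_k(I,J),\qquad k=\one_{(-\ell,\ell)},
\]
where $I$ and $J$ run over the components of $E^t$ and $G^t$. This is nonnegative by Lemma \ref{force}.

(iii) Divide (ii) by $2\ell$ and let $\ell\to0$ to get $|E^t\cap G^t|\geq|E\cap G|$, and use (i). A set in $\E$ is the interior of its closure, so inclusion up to a null set is inclusion.
\end{proof}

For $0\leq u\in D^{1,p}(\R^N)$ we now define
\begin{equation}\label{ut}
u^t(x_1,z):=\int_0^\infty\one_{E_{z,s}^t}(x_1)\dd s.
\end{equation}
The integrand is measurable in $(x_1,z,s)$, since $(z,s)\mapsto\one_{E_{z,s}}$ is measurable with values in $L^1(\R)$ and $\one_E\mapsto\one_{E^t}$ is $L^1$-continuous by (iii). Also by (iii), the sets $E^t_{z,s}$ decrease as $s$ increases. Therefore
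\begin{equation}\label{levels}
u^t(x_1,z)>s\iff x_1\in E^t_{z,s},\qquad\text{unless }s=u^t(x_1,z).
\end{equation}

The following is Brock's P\'olya--Szeg\H{o} inequality \cite{Brock95,Brock00}, for our choice of velocity. In its proof we pass from differences to gradients as in \cite{BBM,Brezis}.

\begin{lem}\label{PS}
For every $t>0$, we have $u^t\in D^{1,p}(\R^N)$ and $\|\nabla u^t\|_p\leq\|\nabla u\|_p$.
\end{lem}

\begin{proof}
By \eqref{levels} and Lemma \ref{sets}(i), $\|u^t\|_{\ps}=\|u\|_{\ps}$. For $\varepsilon>0$ put
\[
D_\varepsilon(v):=\iint_{|x-y|<\varepsilon}|v(x)-v(y)|^p\dd x\dd y=\varepsilon^N\int_{|h|<1}\|v(\cdot+\varepsilon h)-v\|_p^p\dd h.
\]
For numbers $\xi,\zeta\geq0$,
\[
(\xi-\zeta)_+^p=p(p-1)\iint_{0<s<r}(r-s)^{p-2}\,\one_{\{\xi>r\}}\big(1-\one_{\{\zeta>s\}}\big)\dd s\dd r.
\]
Take $\xi=u^t(x_1,z)$ and $\zeta=u^t(y_1,w)$, and integrate first in $x_1$ and $y_1$. With $\ell=(\varepsilon^2-|z-w|^2)^{1/2}$, this gives
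\[
\frac{D_\varepsilon(u^t)}{2p(p-1)}=\iint_{|z-w|<\varepsilon}\iint_{0<s<r}(r-s)^{p-2}\Big[2\ell\,|E_{z,r}|-Q_\ell(E^t_{z,r},E^t_{w,s})\Big]\dd s\dd r\dd z\dd w.
\]
Hence $D_\varepsilon(u^t)\leq D_\varepsilon(u)$ by Lemma \ref{sets}(ii).

Let $\eta$ be a standard mollifier and $\kappa=\int_{|h|<1}|h_1|^p\dd h$. By Jensen's inequality and the bound $\|u(\cdot+\varepsilon h)-u\|_p\leq\varepsilon\|h\cdot\nabla u\|_p$,
\[
D_\varepsilon(\eta\ast u^t)\leq D_\varepsilon(u^t)\leq D_\varepsilon(u)\leq\kappa\,\varepsilon^{N+p}\|\nabla u\|_p^p.
\]
Divide by $\varepsilon^{N+p}$ and let $\varepsilon\to0$. Since $\eta\ast u^t$ is smooth, Fatou's lemma gives $\|\nabla(\eta\ast u^t)\|_p\leq\|\nabla u\|_p$. The lemma follows on letting $\eta$ tend to the Dirac mass.
\end{proof}

\section{Global integrability of solutions}\label{sec3}

From now on \eqref{range} holds and $u\not\equiv0$ is a weak solution of \eqref{G}. Set
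\[
W:=|x|^{-\sigma}\ast u^q,\qquad V:=Wu^{q-p},\qquad f:=Wu^{q-1}=Vu^{p-1},
\]
with $V=W$ if $q=p$. Since $\frac q{\ps}=1-\frac\sigma{2N}$, the Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
W\in L^{\frac{2N}\sigma}(\R^N),\qquad V\in L^{\frac Np}(\R^N),\qquad f\in L^{(\ps)'}(\R^N).
\]
By density, \eqref{weakform} therefore holds for every $\varphi\in D^{1,p}(\R^N)$.

The first lemma is the argument of Brezis and Kato \cite{BK}. We truncate from both sides, so that exponents below $\ps$ are reached as well.

\begin{lem}\label{BKlem}
$\int_{\R^N}u^r\dd x<\infty$ whenever $(1-\frac1p)\ps<r<\infty$.
\end{lem}

\begin{proof}
Write $r=(1+\gamma)\ps$, so that $1+p\gamma>0$. For $n>1$ let
\[
\tau=\min\{\max\{u,\tfrac1n\},n\},\qquad v=u\tau^\gamma,\qquad\varphi=u\tau^{p\gamma}.
\]
Both $v$ and $\varphi$ belong to $D^{1,p}(\R^N)$. If $\chi$ is the indicator of $\{\frac1n<u<n\}$, then
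\[
\nabla v=(1+\gamma\chi)\tau^\gamma\nabla u,\qquad\nabla\varphi=(1+p\gamma\chi)\tau^{p\gamma}\nabla u,\qquad f\varphi=Vv^p.
\]
Thus $|\nabla v|^p\leq C|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi$. The Sobolev inequality and \eqref{weakform} yield
\[
\|v\|_{\ps}^p\leq C_1\int_{\R^N}Vv^p\dd x,
\]
with $C_1$ independent of $n$. Choose $L>1$ so large that the set $S=\{0<u<\frac1L\}\cup\{u>L\}$ satisfies $C_1\|V\one_S\|_{N/p}\leq\frac12$. For $n>L$ we have $v\leq L^{|\gamma|}u$ outside $S$. H\"older's inequality on $S$ then gives
\[
\|v\|_{\ps}^p\leq\frac12\|v\|_{\ps}^p+C_1L^{p|\gamma|}\int_{\R^N}Vu^p\dd x.
\]
The last integral is finite, so $\|v\|_{\ps}$ is bounded independently of $n$. As $n\to\infty$, $v\to u^{1+\gamma}$ pointwise, and Fatou's lemma completes the proof.
\end{proof}

\begin{lem}\label{fint}
$W$ is positive, bounded and continuous, and $f\in L^r(\R^N)$ for all $1\leq r<\infty$.
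\end{lem}

\begin{proof}
Positivity is clear. The part of the kernel $|x|^{-\sigma}$ in $\{|x|>1\}$ lies in $L^{2N/\sigma}$, and $u^q$ lies in the dual space $L^{\ps/q}$. The part in $\{|x|\leq1\}$ lies in $L^a$ for $a>1$ close to $1$, and $u^q\in L^{a'}$ by Lemma \ref{BKlem}. The convolution of functions in dual Lebesgue spaces is bounded and continuous, hence so is $W$. Consequently $f\leq Cu^{q-1}\in L^r$ for all large finite $r$.

It remains to show that $f\in L^1$. By Lemma \ref{BKlem}, $u^q\in L^a$ for every $a$ slightly less than $\ps/q$. By the Hardy--Littlewood--Sobolev inequality, $W\in L^b$ for some $1<b<\frac{2N}\sigma$. Then $b'>\ps/q$, and
\[
(q-1)b'>\Big(1-\frac1q\Big)\ps\geq\Big(1-\frac1p\Big)\ps.
\]
Thus $u^{q-1}\in L^{b'}$ by Lemma \ref{BKlem}, and $f=Wu^{q-1}\in L^1$.
\end{proof}

\section{Proof of radial symmetry}\label{sec4}

\begin{prop}\label{radial}
There is $x_0\in\R^N$ such that $u$ agrees almost everywhere with a function of $|x-x_0|$.
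\end{prop}

\begin{proof}
The proof has four steps.

\smallskip
\noindent{\bf Step 1.} \emph{Testing the equation with $u^t$.}
By Lemma \ref{PS}, $u^t$ is an admissible test function, and
\[
\int fu^t\dd x=\int|\nabla u|^{p-2}\nabla u\cdot\nabla u^t\dd x\leq\|\nabla u\|_p^{p-1}\|\nabla u^t\|_p\leq\|\nabla u\|_p^p=\int fu\dd x.
\]
In view of \eqref{ut}, this means that for all $t>0$,
\begin{equation}\label{step1}
\int_{\R^{N-1}}\int_0^\infty G_t(z,s)\dd s\dd z\leq0,\qquad
G_t(z,s):=\frac1t\bigg(\int_{E^t_{z,s}}f(y,z)\dd y-\int_{E_{z,s}}f(y,z)\dd y\bigg).
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{Letting $t\to0$.}
By Lemma \ref{sets}(i),
\[
|G_t(z,s)|\leq2\sum_{c\in\partial E_{z,s}}f^*(c,z).
\]
This bound is integrable in $(z,s)$. Indeed, by \eqref{area}, the maximal theorem and Lemma \ref{fint}, its integral is
\[
2\int_{\R^N}f^*|\partial_1u|\dd x\leq C\|f\|_{p'}\|\nabla u\|_p<\infty.
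\]
For almost every $(z,s)$, the function $f(\cdot,z)$ is continuous and no merger occurs in $E_{z,s}^t$ for small $t$. Moreover $f=s^{q-1}W$ on $\partial E_{z,s}\times\{z\}$. Therefore
\[
\lim_{t\to0}G_t(z,s)=s^{q-1}\sum_I\tanh m_I\,\big[W(a_I,z)-W(b_I,z)\big],
\]
where $I$ runs over the components of $E_{z,s}$.

Call a triple $(z,s,I)$, with $I$ a component of $E_{z,s}$, a \emph{segment}. We denote it simply by $I$ and write $z_I$ for its first entry. Define a $\sigma$-finite measure $\mu\neq0$ on the set of segments by
\[
\int\Phi\dd\mu:=\int_{\R^{N-1}}\int_0^\infty\sum_I\Phi(z,s,I)\,qs^{q-1}\dd s\dd z.
\]
Dominated convergence in \eqref{step1} now gives
\begin{equation}\label{step2}
\int\tanh m_I\,\big[W(a_I,z_I)-W(b_I,z_I)\big]\dd\mu(I)\leq0.
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Symmetry about a hyperplane.}
Since $u^q(y,w)=\int_0^\infty qs^{q-1}\one_{E_{w,s}}(y)\dd s$, the potential $W$ is the superposition of the potentials of the segments:
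\[
W(c,z)=\int\bigg(\int_J\big((c-y)^2+|z-z_J|^2\big)^{-\sigma/2}\dd y\bigg)\dd\mu(J).
\]
The pairs of segments with $z_I=z_J$ form a $\mu\otimes\mu$-null set, because $N\geq2$. For the other pairs, let $F(I,J)$ be the quantity $F_k(I,J)$ of Lemma \ref{force} for the kernel $k(h)=(h^2+|z_I-z_J|^2)^{-\sigma/2}$. This kernel is even and strictly decreasing on $(0,\infty)$, and it is unchanged when $I$ and $J$ are interchanged. We have
\[
W(a_I,z_I)-W(b_I,z_I)=\int F(I,J)\dd\mu(J),
\]
and, by \eqref{area},
\[
\iint|F|\dd\mu\dd\mu\leq\int\big[W(a_I,z_I)+W(b_I,z_I)\big]\dd\mu(I)=q\int_{\R^N}f\,|\partial_1u|\dd x<\infty.
\]
So Fubini's theorem applies. Since $F(J,I)=-F(I,J)$, inequality \eqref{step2} becomes
\[
\frac12\iint(\tanh m_I-\tanh m_J)\,F(I,J)\dd\mu(I)\dd\mu(J)\leq0.
\]
By Lemma \ref{force}, the integrand is nonnegative, and it is positive when $m_I\neq m_J$. Hence $m_I=m_J$ for almost every pair. Thus there is $\bar m\in\R$ with $m_I=\bar m$ for $\mu$-almost every $I$. Almost every $E_{z,s}$ is then symmetric about $\bar m$, and
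\[
u(2\bar m-x_1,z)=u(x_1,z)\qquad\text{a.e. in }\R^N.
\]

\smallskip
\noindent{\bf Step 4.} \emph{Symmetry about a point.}
The equation is invariant under rotations. So for each unit vector $e$, the function $u$ is symmetric about some hyperplane $\{x\cdot e=\bar m(e)\}$. After a translation, $\bar m(e)=0$ for the $N$ coordinate vectors, and hence $u(-x)=u(x)$. For an arbitrary $e$, it follows that $u$ is symmetric about both hyperplanes $\{x\cdot e=\pm\bar m(e)\}$, and so is invariant under translation by $4\bar m(e)e$. Since $0\neq u\in L^{\ps}(\R^N)$, this forces $\bar m(e)=0$. The reflections in hyperplanes through the origin generate $O(N)$, so $u$ is radial.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{sec5}

By Proposition \ref{radial}, we may translate $u$ and regard $u$ and $f$ as functions of $r=|x|$, with $u$ locally absolutely continuous on $(0,\infty)$. Put
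\[
M(r):=\int_0^rf(\rho)\rho^{N-1}\dd\rho.
\]
Take $\varphi(x)=\min\{1,(r+\delta-|x|)_+/\delta\}$ in \eqref{weakform} and let $\delta\to0$. We obtain $-r^{N-1}|u'|^{p-2}u'=M(r)$ for almost every $r$, that is,
\begin{equation}\label{ode}
u'(r)=-\big(r^{1-N}M(r)\big)^{\frac1{p-1}}.
\end{equation}
The right-hand side is continuous. Hence $u\in C^1(0,\infty)$ and \eqref{ode} holds for all $r>0$.

\smallskip
\noindent{\bf Step 1.} \emph{Positivity and strict monotonicity.}
By \eqref{ode}, $u$ is nonincreasing. Since $u\not\equiv0$, both $u$ and $f$ are positive for small $r$, and so $M(r)>0$ for all $r>0$. Thus $u'(r)<0$ for all $r>0$. Being nonnegative and strictly decreasing, $u$ is positive. Also $u(r)\to0$ as $r\to\infty$, because $u\in L^{\ps}(\R^N)$.

\smallskip
\noindent{\bf Step 2.} \emph{Regularity.}
Since $f\in L^N(\R^N)$, H\"older's inequality gives $M(r)\leq Cr^{N-1}$. So $u'$ is bounded by \eqref{ode}. Hence $u$ is Lipschitz and bounded, and $f$ is bounded too. It follows that $M(r)\leq Cr^N$ and $0\leq M'(r)\leq Cr^{N-1}$. Therefore the bounded vector field
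\[
A(x):=|\nabla u|^{p-2}\nabla u=-|x|^{-N}M(|x|)\,x
\]
extends to a Lipschitz field on $\R^N$ with $A(0)=0$. Now $\nabla u=|A|^{\theta-1}A$ with $\theta=\frac1{p-1}$, and the map $\xi\mapsto|\xi|^{\theta-1}\xi$ is H\"older continuous with exponent $\min\{1,\theta\}$ on bounded sets. Thus $u\in C^{1,\alpha}(\R^N)$ for all $0<\alpha\leq\min\{1,\theta\}$, and $u'(0)=0$. Rescaling so that the value at the center is $1$ gives the representation in Theorem \ref{thmB}.

\smallskip
\noindent{\bf Step 3.} \emph{Asymptotics.}
Since $f\in L^1(\R^N)$ and $f>0$, we have $M(r)\to\Lambda^{p-1}\in(0,\infty)$ as $r\to\infty$. By \eqref{ode},
\[
r^{\frac{N-1}{p-1}}|u'(r)|\to\Lambda,\qquad
r^{\frac{N-p}{p-1}}u(r)=r^{\frac{N-p}{p-1}}\int_r^\infty|u'(\rho)|\dd\rho\to\frac{p-1}{N-p}\,\Lambda.
\]
These limits are unaffected by undoing the translation, which proves \eqref{limits}. The bounds \eqref{bound1} and \eqref{bound2} follow, since $u$ is positive and continuous.

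This proves Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are the case $\sigma=2p$. \qed

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{Brezis} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys \textbf{57} (2002), 693--708.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{Brock95} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.

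\bibitem{Brock00} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{CDL} D. Cao, W. Dai and Y. Li, \emph{Radial symmetry and sharp asymptotic behaviors of nonnegative solutions to weighted doubly $D^{1,p}$-critical quasi-linear nonlocal elliptic equations with Hardy potential}, arXiv:2502.07816.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{DLL} W. Dai, Y. Li and Z. Liu, \emph{Radial symmetry and sharp asymptotic behaviors of nonnegative solutions to $D^{1,p}$-critical quasi-linear static Schr\"odinger-Hartree equation involving $p$-Laplacian $-\Delta_p$}, Math. Ann. \textbf{391} (2025), 2653--2708; arXiv:2402.09079.

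\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro and B. Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math. \textbf{265} (2014), 313--335.

\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations \textbf{206} (2004), 483--515.

\bibitem{DV} M. G. Delgadino and M. Vaughan, \emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations}, Anal. PDE \textbf{18} (2025), 2325--2366.

\bibitem{Le} P. Le, \emph{Phase transition, sharp asymptotics and symmetry for critical quasilinear Hartree equations beyond $\sigma=2p$}, arXiv:2610.00339.

\bibitem{Leoni} G. Leoni, \emph{A First Course in Sobolev Spaces}, Grad. Stud. Math. 105, Amer. Math. Soc., Providence, 2009.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 1, 145--201.

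\bibitem{Liu} S. Liu, \emph{Regularity, symmetry, and uniqueness of some integral type quasilinear equations}, Nonlinear Anal. \textbf{71} (2009), 1796--1806.

\bibitem{Rogers} C. A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. \textbf{32} (1957), 102--108.

\bibitem{Sciunzi} B. Sciunzi, \emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, Princeton, 1970.

\bibitem{Vetois} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161.

\bibitem{Xiang} C.-L. Xiang, \emph{Asymptotic behaviors of solutions to quasilinear elliptic equations with critical Sobolev growth and Hardy potential}, J. Differential Equations \textbf{259} (2015), 3929--3954.

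\bibitem{Yang} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440.

\end{thebibliography}

\end{document}
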